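\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Galois orbits in general position: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G15, 14J70; Secondary 14N05, 11G25}
\keywords{hypersurface, finite field, Galois orbit, maximal rank}

\begin{document}

\begin{abstract}
Asgarli, Love, and Yip showed that for every finite separable extension $L/K$, some point of $\bP^n(L)$ imposes the largest possible number of conditions on the degree $d$ forms over $K$. For finite fields, their proof combines three counting methods, a Bertini-type sieve, and a computer search. We give a short proof of the full theorem that can be checked by hand. It is a union bound over geometrically irreducible hypersurfaces. In the hardest case, where $K=\F_2$, the necessary saving comes from two explicit families of hypersurfaces such that any member of one meets any member of the other in an irreducible variety.
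\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $n$ and $d$ and a field $K$. We write $\mathcal{S}_{n,d}(K)$ for the space of degree $d$ forms in $K[x_0,\ldots,x_n]$, and $m=\binom{n+d}{n}$ for its dimension.

If $L/K$ is a separable extension of degree $r$, then vanishing at a point of $\bP^n(L)$ amounts to $r$ linear conditions on $\mathcal{S}_{n,d}(K)$. Can the point be chosen so that these conditions have maximal rank? Asgarli, Ghioca, and Reichstein \cite[Theorem 1.1]{AGR24} showed that it can when $r=m$ and $|K|>2$. Both restrictions were removed by Asgarli, Love, and Yip \cite[Theorem 1.2]{ALY25}.

\begin{theorem}[Asgarli--Love--Yip]\label{thm:main}
For every separable field extension $L/K$ of finite degree $r$ and all $n,d\geq 1$, some point $P\in\bP^n(L)$ satisfies
\[
\dim_K\{F\in\mathcal{S}_{n,d}(K)\mid F(P)=0\}=\max(m-r,0).
\]
\end{theorem}

The difficulty lies in finite fields, and above all in the case $K=\F_2$, $r=m$. The only earlier proof of the full statement that we know of is the one in \cite{ALY25}. It uses an incidence count, a count of irreducible components, and a three-term inclusion-exclusion over linear systems. The last of these requires a version of Poonen's sieve \cite{P04} to control the singular loci of complete intersections. The cases that remain, which involve fields as large as $\F_{2^{82251}}$, are settled by computer. The proof in \cite{AGR24} also uses a computer, in six cases.

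In this paper we prove Theorem~\ref{thm:main} with no sieve and no computer. Apart from textbook algebra and geometry, we use only Weil's bound for plane curves and the explicit Lang--Weil bound of Cafure and Matera, on which both earlier papers also rely. These are stated in Theorem~\ref{thm:weil}.

\subsection{Outline of the proof}

Let $V_j$ be the space of polynomials of degree at most $j$ in $K[x_1,\ldots,x_n]$, and put $m_j=\dim V_j=\binom{n+j}{n}$, so that $m=m_d$. For $P\in L^n$, let $V_j(P)\subseteq L$ be the image of $V_j$ under evaluation at $P$. Call $P$ \emph{good} (for degree $d$) if
\[
\dim_K V_d(P)=\min(m,r),
\]
and \emph{bad} otherwise. Setting $x_0=1$ identifies $\mathcal{S}_{n,d}(K)$ with $V_d$, so it suffices to find a good point.

Suppose that $K=\F_q$, and put $Q=q^r$. A geometrically irreducible hypersurface of degree at most $d$ contains a proportion at most $(1+\eps)/Q$ of $L^n$, where $\eps$ is roughly $d^2Q^{-1/2}$. We cover the bad points by such hypersurfaces and add up. Three observations keep the argument short.

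First, we induct on $d$, whereas \cite{ALY25} reduces $n$. This lets us assume $r\geq m_{d-1}+2$, and then $\eps<1/5$ with no exceptions.

Second, a single count of geometric components serves for all $q$ and $r$. Unless $q=2$ and $r=m$, it shows that the proportion of bad points is at most $\frac56(1+\eps)<1$. It also settles the case $q=2$, $r=m$ when $d=2$ or $n\leq4$. This step merges the first two methods of \cite[Sections 4 and 5]{ALY25}.

Third, in the remaining case the union bound gives $1+\eps$, so a very small saving is enough. The idea of finding a saving in the intersections of hypersurfaces is due to \cite[Section 6]{ALY25}, where it is shown that \emph{most} intersections of two or three hypersurfaces are irreducible. We need irreducibility only for a proportion $2^{-O(d^2)}$ of the pairs, and that many pairs can simply be written down.

\medskip

\textbf{Organization of the paper.}
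Section~\ref{sec:infinite} treats infinite fields. Section~\ref{sec:setup} contains the induction on $d$ and the estimates for points and components. The union bound is applied in Section~\ref{sec:union}, and Section~\ref{sec:overlap} supplies the final saving over $\F_2$.

\section{Proof for infinite fields}\label{sec:infinite}

This is the general position argument of \cite[Section 2]{AGR24} and \cite[Section 2]{ALY25}, written with a single determinant.

\begin{proof}[Proof of Theorem~\ref{thm:main} for infinite $K$]
Let $k=\min(m,r)$, and choose distinct monomials $M_1,\ldots,M_k\in V_d$. Let $X_1,\ldots,X_r$ be disjoint $n$-tuples of indeterminates. The polynomial $D=\det(M_i(X_j))_{i,j\leq k}$ is nonzero, because its $k!$ terms are distinct monomials.

Let $b_1,\ldots,b_r$ be a basis of $L/K$, and let $\sigma_1,\ldots,\sigma_r$ be the $K$-embeddings of $L$ in $\Kb$. By separability the matrix $(\sigma_j(b_l))$ is invertible. Hence the substitution $X_j=\sum_l\sigma_j(b_l)Y_l$ turns $D$ into a nonzero polynomial in the $n$-tuples $Y_1,\ldots,Y_r$. As $K$ is infinite, this polynomial is nonzero at some $y_1,\ldots,y_r\in K^n$. For $P=\sum_l b_ly_l$ we get $\det\big(\sigma_j(M_i(P))\big)_{i,j\leq k}\neq0$. Thus $M_1(P),\ldots,M_k(P)$ are linearly independent over $K$, and $P$ is good.
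\end{proof}

\section{Setup and estimates for finite fields}\label{sec:setup}

For the rest of the paper, $K=\F_q$ and $L=\F_Q$, where $Q=q^r$. We write $Z(F_1,\ldots,F_k)$ for the common zero set of polynomials $F_1,\ldots,F_k$ in $\Kb^n$. For any closed set $X\subseteq\Kb^n$, defined over $L$ or not, we put $X(L)=X\cap L^n$. For closed sets, irreducibility always means irreducibility over $\Kb$.

\subsection{Special cases and induction on the degree}

If $n=1$, a primitive element of $L/K$ is good. If $d=1$, choose the coordinates of $P$ so that, together with $1$, they span a space of dimension $\min(n+1,r)$.

\begin{lemma}\label{lem:reduce}
Suppose $n,d\geq2$ and $r\leq m_{d-1}+1$. Then a point that is good for degree $d-1$ is good for degree $d$.
\end{lemma}

\begin{proof}
Let $P$ be such a point and put $U=V_{d-1}(P)$, so that $\dim U\geq r-1$. If $V_d(P)\neq L$, then $V_d(P)=U$ and $\dim U=r-1=m_{d-1}\geq3$. Now $U$ contains $1$ and is stable under multiplication by the coordinates of $P$, so it is the field that they generate over $K$. This is impossible, since $r-1$ does not divide $r$.
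\end{proof}

By induction on $d$, we may therefore assume from now on that
\begin{equation}\label{eq:standing}
n\geq2,\qquad d\geq2,\qquad r\geq m_{d-1}+2.
\end{equation}

\subsection{Bounds on the number of points}

If $X\subseteq\Kb^n$ has dimension at most $\ell$ and is cut out by polynomials of degrees at most $d_1,\ldots,d_k$, where all $d_i\geq1$, then
\begin{equation}\label{eq:trivial}
\#X(L)\leq d_1\cdots d_k\,Q^{\ell}.
\end{equation}
Indeed, by B\'ezout's inequality the degrees of the components of $X$ sum to at most $d_1\cdots d_k$. An irreducible variety of dimension $\ell$ and degree $\delta$ has at most $\delta Q^\ell$ points in $L^n$: slice it along the $Q$ possible values of a nonconstant coordinate, and induct on $\ell$ (compare \cite[Lemma 2.1]{CM06}).

We quote two sharper estimates. Part (a) is Weil's bound, in the form given by Aubry and Perret \cite{AP96} for possibly singular curves. Part (b) is due to Cafure and Matera \cite[Theorems 5.2 and 7.1]{CM06}.

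\begin{theorem}\label{thm:weil}
Let $X\subseteq\Kb^n$ be an irreducible variety defined over $L$, of dimension $\ell\geq1$ and degree $\delta$.
\begin{enumerate}[\upshape(a)]
\item If $X$ is a plane curve, then $\#X(L)\leq Q+1+(\delta-1)(\delta-2)Q^{1/2}$.
\item If $X$ is a hypersurface, or if $Q>2(\ell+1)\delta^2$, then
\[
|\#X(L)-Q^\ell|\leq(\delta-1)(\delta-2)Q^{\ell-1/2}+5\delta^{13/3}Q^{\ell-1}.
\]
\end{enumerate}
\end{theorem}

Define
\[
\eps=\frac{(d-1)(d-2)}{Q^{1/2}}+\frac{c}{Q},
\qquad\text{where}\quad
c=\begin{cases}2&\text{if $n=2$ or $d=2$,}\\ 5d^{13/3}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:points}
We have $\eps<1/5$, and every irreducible hypersurface $H\subseteq\Kb^n$ of degree at most $d$ satisfies $\#H(L)\leq(1+\eps)Q^{n-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:standing}, $Q\geq2^{m_{d-1}+2}$. For $d=2$ this gives $\eps\leq\frac{2}{32}$. For $d=3$ it gives $\eps\leq\frac2{16}+\frac2{256}$ if $n=2$, and $\eps\leq\frac2{64}+\frac{585}{4096}$ if $n\geq3$. All three bounds are less than $1/5$. Raising $d\geq3$ by one multiplies the lower bound for $Q$ by at least $16$, and multiplies each of $(d-1)(d-2)$ and $c$ by less than $4$. So $\eps<1/5$ always.

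If $H$ is not defined over $L$, then $H(L)$ lies in the intersection of $H$ with a different conjugate of $H$, and \eqref{eq:trivial} gives $\#H(L)\leq d^2Q^{n-2}\leq Q^{n-1}$. If $H$ is defined over $L$, then Theorem~\ref{thm:weil} gives the claim unless $d=2$ and $n\geq3$.

Hyperplanes have $Q^{n-1}$ points, so it remains to show that an irreducible quadric over $L$ has at most $Q^{n-1}+2Q^{n-2}$. We induct on $n$, starting from $n=2$. For $n\geq3$, the quadratic part of the equation has a nontrivial zero in $L^n$ by the Chevalley--Warning theorem. After a linear change of variables the equation is therefore $x_nA+B$, with $A,B\in L[x_1,\ldots,x_{n-1}]$ and $\deg A\leq1$. If $A=0$, apply the induction hypothesis to $B$. Otherwise $A$ and $B$ are coprime, so by \eqref{eq:trivial} they have at most $2Q^{n-3}$ common zeros in $L^{n-1}$. The quadric has $Q$ points above each of these, and at most one above any other point of $L^{n-1}$.
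\end{proof}

\subsection{Bounds on the number of components}

Let $\cH_j$ be the set of irreducible hypersurfaces in $\Kb^n$ that occur as a component of $Z(F)$ for some nonzero $F\in V_j$. The next lemma says that the components gained by factoring over $\Kb$ are outweighed by the polynomials that already factor over $K$. Conjugate factors are counted as in \cite[Proposition 2.7]{P04} and \cite{AGR24}, and multiples of linear polynomials as in \cite[Section 5]{ALY25}.

\begin{lemma}\label{lem:components}
For every $j\geq1$ we have
\begin{equation}\label{eq:components}
\#\cH_j\leq\frac{q^{m_j}-q}{q-1}.
\end{equation}
If $q=2$, $j\geq3$, and $n\in\{2,3,4\}$, then
\begin{equation}\label{eq:components2}
\#\cH_j\leq2^{m_j}-\gamma_n2^{m_{j-1}},\qquad\text{where }(\gamma_2,\gamma_3,\gamma_4)=(\tfrac32,8,23).
\end{equation}
\end{lemma}

\begin{proof}
We count polynomials up to scalars. Let $R$ be the number of nonconstant $F\in V_j$ that are reducible over $K$. Let $E$ be the sum of $e(F)-1$ over the $K$-irreducible $F\in V_j$, where $e(F)$ is the number of components of $Z(F)$. Distinct $K$-irreducible polynomials have no component in common, so
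\[
\#\cH_j=\frac{q^{m_j}-q}{q-1}-R+E.
\]
Let $h=q+q^2+\cdots+q^n$ be the number of polynomials of degree one. For $j=1$ we have $R=E=0$. For $j=2$ we have $R=h(h+1)/2$, while $E$ counts conjugate pairs of hyperplanes over $\F_{q^2}$. Thus $E\leq(q^2+q^4+\cdots+q^{2n})/2\leq h^2/2\leq R$.

Now let $j\geq3$, and put $M=q^{m_{j-1}}\geq q^6$ and $u_k=m_k-1$. Note that $u_0=0$ and that the differences $u_k-u_{k-1}=\binom{n+k-1}{k}$ are positive and strictly increasing. In particular, $u_k$ is convex and superadditive in $k$.

\smallskip
\noindent\textbf{Upper bound for $E$.}
If $e(F)=e$, then Frobenius permutes the components of $Z(F)$ cyclically, so they are defined over $\F_{q^e}$ and have degree at most $k=\lfloor j/e\rfloor$. There are fewer than $q^{eu_k}/(1-q^{-e})$ such components in all, and each contributes $1-1/e\leq1-q^{-e}$ to $E$. This gives the first inequality in
\[
E\leq\sum_{e=2}^jq^{eu_{\lfloor j/e\rfloor}}\leq2M.
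\]
For the second, the exponents are $2n<3n\leq m_2$ when $j=3$, and $3n<4n<2u_2=n(n+3)\leq m_3$ when $j=4$. In both cases we are adding distinct powers of $q$ not exceeding $M$. Let $j\geq5$. Each exponent $eu_k$ is at most $u_2+u_{j-2}$: for $k=1$ use superadditivity, and for $k\geq2$ use $eu_k\leq u_k+u_{j-k}$ and convexity. The integer $m_{j-1}-u_{j-2}-u_2$ is nonnegative at $j=4$ and strictly increasing in $j$, so it is at least $j-4$. Hence the sum is at most $(j-1)2^{4-j}M\leq2M$.

\smallskip
\noindent\textbf{Lower bound for $R$.}
Each polynomial of degree one has $N=(M-q)/(q-1)$ reducible multiples in $V_j$. Since $m_{j-1}-m_{j-2}\geq\binom{n+1}2$, any two of them have $(q^{m_{j-2}}-1)/(q-1)\leq q^{-\binom{n+1}2}N$ common multiples. Therefore
\[
R\geq\beta N,\qquad\text{where }\beta=h-\binom h2q^{-\binom{n+1}2}.
\]
From $h<q^{n+1}\leq q^{\binom{n+1}2}$ we get $\beta\geq h/2\geq(q^2+q)/2\geq3(q-1)$. So $R\geq3(M-q)\geq2M\geq E$, which proves \eqref{eq:components}. For $q=2$ and $n=2,3,4$, the values of $\beta$ are $6-\frac{15}8>4$, $14-\frac{91}{64}>12$, and $30-\frac{435}{1024}>29$. As $N=M-2\geq\frac78M$, we get $R-E\geq(\frac78\beta-2)M\geq\gamma_nM$, which proves \eqref{eq:components2}.
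\end{proof}

\begin{remark}
It matters that components are taken over $\Kb$. In \cite[Sections 4 and 5]{ALY25}, the Lang--Weil estimate over $L$ is applied to hypersurfaces that are only assumed irreducible over $K$. Such a hypersurface can split over $L$: for $q=2$ and even $r$, the polynomial $x_1^2+x_1+1$ has $2Q^{n-1}$ zeros in $L^n$. The term $E$ accounts for these hypersurfaces.
\end{remark}

\section{First step: the union bound}\label{sec:union}

Let $\rho$ be the proportion of bad points in $L^n$. We must show that $\rho<1$. If $r\geq m$, a point is bad exactly when it lies on a member of $\cH_d$, so Lemma~\ref{lem:points} gives
\begin{equation}\label{eq:union}
\rho\leq(1+\eps)\frac{\#\cH_d}{Q}\qquad(r\geq m).
\end{equation}

\begin{proposition}\label{prop:generic}
If $q\geq3$ or $r\neq m$, then $\rho\leq\frac56(1+\eps)<1$.
\end{proposition}

\begin{proof}
If $r\geq m$, then $\#\cH_d\leq q^m/(q-1)\leq Q/2$ by \eqref{eq:components}, and \eqref{eq:union} applies.

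Let $r<m$, and put $w=(q^{m-r+1}-1)/(q-1)\geq3$. The polynomials in $V_d$ that vanish at a bad point $P$ form a space of dimension at least $m-r+1$, which has at least $w$ nonzero members up to scalars. If $P$ lies on no member of $\cH_{d-1}$, then all of these are irreducible over $K$. So every bad point lies on a member of $\cH_{d-1}$, or else on at least $w$ members of $\cH_d\setminus\cH_{d-1}$. By \eqref{eq:standing} and \eqref{eq:components},
\[
\#\cH_{d-1}\leq\frac Q4,\qquad
\#\cH_d\leq\frac Qq\cdot\frac{q^{m-r+1}}{q-1}\leq\frac Q2(w+1).
\]
Lemma~\ref{lem:points} now gives
\[
\frac{\rho}{1+\eps}\leq\frac1Q\left(\#\cH_{d-1}+\frac{\#\cH_d-\#\cH_{d-1}}w\right)
\leq\frac14\left(1-\frac1w\right)+\frac{w+1}{2w}=\frac34+\frac1{4w}\leq\frac56.\qedhere
\]
\end{proof}

From here on, $q=2$ and $r=m$, so that $Q=2^m$. Then $c\leq Q^{1/2}$. This is clear if $c=2$. For $n\geq3$ and $d=3$ we have $c<585<2^{10}\leq Q^{1/2}$, and larger $d$ follow as in the proof of Lemma~\ref{lem:points}. Consequently,
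\begin{equation}\label{eq:eps}
\eps\leq(d^2-3d+3)\,2^{-m/2}.
\end{equation}

\begin{proposition}\label{prop:small}
Let $q=2$ and $r=m$. If $d=2$ or $n\leq4$, then $\rho\leq1-\eps^2<1$.
\end{proposition}

\begin{proof}
By \eqref{eq:union}, it is enough to show that $\#\cH_d\leq(1-\eps)Q$. For $d=2$ we have $\eps Q=2$, so this is \eqref{eq:components}. For $d\geq3$ and $n\leq4$, by \eqref{eq:components2} and \eqref{eq:eps} it is enough that
\[
\gamma_n2^{t}\geq d^2-3d+3,\qquad\text{where }t=m_{d-1}-\frac m2=\frac{d-n}{2n}\binom{n+d-1}{n-1}.
\]
For $d=3$ and $n=2,3,4$ we have $t=1,0,-\frac52$, and the inequality holds. Raising $d$ by one multiplies the right side by at most $\frac73<2^{3/2}$, and it raises $t$ by at least $\frac32$. Indeed, for $d=4$ we have $t=\frac52,\frac52,0$, and for $d\geq4$ the step from $d$ to $d+1$ adds at least $\frac1{2n}\binom{n+d}{n-1}\geq\frac32$.
\end{proof}

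\section{Second step: two overlapping families}\label{sec:overlap}

It remains to treat $q=2$, $r=m$, $n\geq5$, and $d\geq3$. Define
\begin{align*}
\cF&=\{F\in V_d\mid F(x_1,x_2,0,\ldots,0)=x_1+x_2^d\},\\
\cG&=\{G\in V_d\mid G(x_1,x_2,0,\ldots,0)=x_1^d,\text{ and the monomial $x_3$ occurs in $G$}\}.
\end{align*}
With $b=\binom{d+2}2$, we have $\#\cF=2^{-b}Q$ and $\#\cG=2^{-b-1}Q$. The proof of the next lemma is the familiar geometric form of Eisenstein's criterion: every component is forced through one smooth point.

\begin{lemma}\label{lem:prime}
Let $F\in\cF$ and $G\in\cG$. Then $Z(F,G)$ is irreducible of dimension $n-2$, no other member of $\cG$ vanishes on it, and $F$ and $G$ are irreducible over $\Kb$.
\end{lemma}

\begin{proof}
Let $I\subseteq\Kb[x_0,\ldots,x_n]$ be the ideal generated by the homogenizations of $F$ and $G$, and let $X\subseteq\bP^n$ be the scheme that it defines. On the plane $x_3=\cdots=x_n=0$, the equations of $X$ are $x_0^{d-1}x_1+x_2^d=x_1^d=0$, whose only solution is $O=[1:0:\cdots:0]$. Every irreducible component of $X$ has dimension at least $n-2$, so it meets this plane and hence contains $O$. The linear parts of $F$ and $G$ are independent, so $X$ is smooth of dimension $n-2$ at $O$. Thus $X$ has a single component, of dimension $n-2$, and is generically reduced. By Macaulay's unmixedness theorem the complete intersection ideal $I$ has no embedded primes, so $I$ is prime.

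Since $I$ contains no nonzero form of degree less than $d$, neither $F$ nor $G$ can factor. Moreover, any $G'\in\cG$ that vanishes on $Z(F,G)$ has its homogenization in $I$, so $G'=\lambda F+\mu G$ for some scalars $\lambda,\mu$. Restricting to the plane gives $\lambda=0$ and $\mu=1$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $q=2$ and $r=m$. If $n\geq5$ and $d\geq3$, then $\rho\leq1+\eps-2^{-2b-2}<1$.
\end{proposition}

\begin{proof}
We have $2^b\geq d^6$ for $d\geq3$, and
\[
m\geq\binom{d+5}5=\frac{(d+3)(d+4)(d+5)}{60}\,b\geq5.6\,b.
\]
By \eqref{eq:eps}, $\eps\leq d^22^{-2.8b}\leq d^{-2.8}2^{-2b}<2^{-2b-2}$, which is the second inequality.

For the first, note that $Q\geq d^{33}$ and $Q^{1/2}\geq2^n\geq2n$, so $Q>2nd^4$. Let $F\in\cF$, and let $G,G'\in\cG$ be distinct. By Lemma~\ref{lem:prime}, Theorem~\ref{thm:weil}(b) applies to $Z(F,G)$ with $\delta\leq d^2$, and gives
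\[
\#Z(F,G)(L)\geq\left(1-d^4Q^{-1/2}-5d^{9}Q^{-1}\right)Q^{n-2}\geq\tfrac34Q^{n-2}.
\]
By the same lemma and \eqref{eq:trivial}, $\#Z(F,G,G')(L)\leq d^3Q^{n-3}$. So the number of points of $Z(F)(L)$ that lie on $Z(G)$ for some $G\in\cG$ is at least
\[
\#\cG\cdot\tfrac34Q^{n-2}-\binom{\#\cG}2d^3Q^{n-3}
\geq2^{-b-1}Q^{n-1}\left(\tfrac34-d^32^{-b-2}\right)\geq2^{-b-2}Q^{n-1}.
\]

The set of bad points is the union of the sets $H(L)$ for $H\in\cH_d$, and $\#\cH_d\leq Q$. By Lemma~\ref{lem:prime}, the polynomials in $\cF\cup\cG$ define distinct members of $\cH_d$. For each $F\in\cF$, delete from $Z(F)(L)$ the points just counted. The union does not change, because these points remain in the sets $Z(G)(L)$. Lemma~\ref{lem:points} therefore gives
\[
\rho\,Q^n\leq Q\cdot(1+\eps)Q^{n-1}-\#\cF\cdot2^{-b-2}Q^{n-1}=\left(1+\eps-2^{-2b-2}\right)Q^n.\qedhere
\]
\end{proof}

Propositions~\ref{prop:generic}, \ref{prop:small}, and~\ref{prop:large} cover every case allowed by \eqref{eq:standing}. A good point therefore exists over every finite field, and the proof of Theorem~\ref{thm:main} is complete.

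\end{document}
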